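\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}


\begin{document}

\title[A tropical atmosphere model with moisture]{A tropical atmosphere model with moisture: a short proof of global well-posedness and of the relaxation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Li and Titi on the viscous version of the moist tropical atmosphere model of Frierson, Majda and Pauluis. These theorems provide unique global strong solutions for $H^1$ data, estimates independent of the relaxation time $\varepsilon$, well-posedness of the limiting system, and convergence to that system at the rate $O(\sqrt\varepsilon)$. The proof combines energy estimates with an elementary Fourier bound for the heat equation. It needs no $L^4$ energy estimate, no maximal $L^p$ regularity and no Osgood type lemma. One stability inequality yields uniqueness, continuous dependence and the convergence rate. It also shows that the last two hold for all admissible $H^1$ data, without the additional regularity assumed by Li and Titi.
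\end{abstract}

\maketitle

\section{Introduction}

\subsection{The primitive equations}
Large-scale motions of the atmosphere are nearly hydrostatic, and are described by the primitive equations. With full viscosity and diffusivity, these equations have global weak solutions \cite{LTW} and unique global strong solutions \cite{CT}. The model considered here is a two-dimensional reduction in which the velocity is viscous, while temperature and moisture do not diffuse.

\subsection{The system for the barotropic and first baroclinic modes}
Frierson, Majda and Pauluis \cite{FMP} projected the primitive equations onto two vertical modes. When a unit viscosity is included, the barotropic velocity $u$, the baroclinic velocity $v$ and the temperature $\theta$ satisfy, on $\R^2$,
\begin{equation}\label{dry}
\left\{
\begin{array}{l}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p+\nabla\cdot(v\otimes v)=0,\qquad\nabla\cdot u=0,\\
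\partial_tv+(u\cdot\nabla)v-\Delta v+(v\cdot\nabla)u=\nabla\theta,\\
\partial_t\theta+u\cdot\nabla\theta-\nabla\cdot v=S_\theta.
\end{array}
\right.
\end{equation}
Li and Titi \cite{LTdry} proved global well-posedness in the dry case $S_\theta=0$, using a modified baroclinic velocity and commutator estimates. For versions with fractional dissipation, see \cite{Ye} and the references there.

\subsection{The equation for the moisture}
In the moist model, the source $S_\theta$ is the precipitation $P$, which depletes the moisture $q$:
$$
\partial_tq+u\cdot\nabla q+\bar Q\,\nabla\cdot v=-P,\qquad P=\varepsilon^{-1}(q-\alpha\theta-\hat q)^+.
$$
Here $f^+=\max\{f,0\}$, $\varepsilon>0$ is the relaxation time, and $\alpha,\bar Q,\hat q$ are constants. We assume throughout that
\begin{equation}\label{req}
0<\bar Q<1,\qquad\alpha+\bar Q>0.
\end{equation}
For $T_e=q+\theta$ and $q_e=q-\alpha\theta-\hat q$, the model reads
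\begin{align}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p+\nabla\cdot(v\otimes v)=0,\qquad\nabla\cdot u=0,\label{e1}\\
&\partial_tv+(u\cdot\nabla)v-\Delta v+(v\cdot\nabla)u=\tfrac1{1+\alpha}\nabla(T_e-q_e),\label{e2}\\
&\partial_tT_e+u\cdot\nabla T_e-(1-\bar Q)\nabla\cdot v=0,\label{e3}\\
&\partial_tq_e+u\cdot\nabla q_e+(\bar Q+\alpha)\nabla\cdot v=-\tfrac{1+\alpha}{\varepsilon}q_e^+.\label{e4}
\end{align}
Its formal limit as $\varepsilon\to0^+$, called the \emph{limiting system}, consists of \eqref{e1}--\eqref{e3} and
\begin{equation}\label{lim}
\left\{
\begin{array}{l}
q_e\leq0,\qquad\partial_tq_e+u\cdot\nabla q_e+(\bar Q+\alpha)\nabla\cdot v\leq0,\\
\partial_tq_e+u\cdot\nabla q_e+(\bar Q+\alpha)\nabla\cdot v=0\quad\text{a.e.~on }\{q_e<0\}.
\end{array}
\right.
\end{equation}
Majda and Souganidis \cite{MS} studied this limit without viscosity and without the barotropic mode. The viscous problem with both modes was solved by Li and Titi \cite{LT}; see also their survey \cite{LTsurvey}. Our purpose is to give a simpler proof of their results.

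\subsection{Main results}
Function spaces are taken over $\R^2$ unless another domain is shown. We write $\|\cdot\|_p$ for the $L^p$ norm, and $\Omega_\T=\R^2\times(0,\T)$.

\begin{definition}
A strong solution on $\Omega_\T$, of either system, is a quadruple $(u,v,T_e,q_e)$ with
\begin{gather*}
(u,v)\in C([0,\T];H^1)\cap L^2(0,\T;H^2),\\
(T_e,q_e)\in C([0,\T];L^2)\cap L^\infty(0,\T;H^1),\qquad\partial_t(u,v,T_e,q_e)\in L^2(\Omega_\T),
\end{gather*}
that takes the prescribed initial value and satisfies the system a.e., for some pressure $p$. It is global if this holds for every $\T>0$.
\end{definition}

We consider initial data such that, for some number $K_0$,
\begin{equation}\label{data}
\|(u_0,v_0,T_{e,0},q_{e,0})\|_{H^1}\leq K_0,\qquad\nabla\cdot u_0=0.
\end{equation}
In the three theorems below, $\T>0$ is arbitrary and $C$ depends only on $\alpha,\bar Q,\T$ and $K_0$. In particular, $C$ does not depend on $\varepsilon$. The constant $C_m$ may also depend on $m$.

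\begin{theorem}\label{thm1}
Assume \eqref{req} and \eqref{data}, and let $\varepsilon>0$.

(i) System \eqref{e1}--\eqref{e4} has a unique global strong solution, and
\begin{align*}
\sup_{0\leq t\leq\T}\|(u,v,T_e,q_e)\|_{H^1}^2&+\int_0^\T\Big(\frac{\|q_e^+\|_{H^1}^2}{\varepsilon}+\|(u,v)\|_{H^2}^2+\|\nabla u\|_\infty\Big)dt\\
&+\int_0^\T\|\partial_t(u,v,T_e)\|_2^2\,dt\leq C.
\end{align*}

(ii) If $q_{e,0}\leq0$ a.e., then
$$
\sup_{0\leq t\leq\T}\frac{\|q_e^+\|_2^2}{\varepsilon}+\int_0^\T\|\partial_tq_e\|_2^2\,dt\leq C.
$$

(iii) If $(\nabla T_{e,0},\nabla q_{e,0})\in L^m$ for some $m\in(2,\infty)$, then
\begin{equation}\label{Lm}
\sup_{0\leq t\leq\T}\|(\nabla T_e,\nabla q_e)\|_m\leq C_m\big(1+\|(\nabla T_{e,0},\nabla q_{e,0})\|_m\big).
\end{equation}

(iv) The difference $(\delta u,\delta v,\delta T_e,\delta q_e)$ of any two solutions whose data satisfy \eqref{data} obeys
\begin{multline}\label{dep}
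\sup_{0\leq t\leq\T}\|(\delta u,\delta v,\delta T_e,\delta q_e)\|_2^2+\int_0^\T\|(\delta u,\delta v)\|_{H^1}^2\,dt\\
\leq C\|(\delta u,\delta v,\delta T_e,\delta q_e)(0)\|_2^2.
\end{multline}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{req}, \eqref{data} and $q_{e,0}\leq0$ a.e. Then the limiting system has a unique global strong solution, and
\begin{align*}
\sup_{0\leq t\leq\T}\|(u,v,T_e,q_e)\|_{H^1}^2&+\int_0^\T\big(\|(u,v)\|_{H^2}^2+\|\nabla u\|_\infty\big)dt\\
&+\int_0^\T\|\partial_t(u,v,T_e,q_e)\|_2^2\,dt\leq C.
\end{align*}
Any two such solutions satisfy \eqref{dep}. If $(\nabla T_{e,0},\nabla q_{e,0})\in L^m$ for some $m\in(2,\infty)$, then \eqref{Lm} holds.
\end{theorem}

\begin{theorem}\label{thm3}
Assume \eqref{req}, \eqref{data} and $q_{e,0}\leq0$ a.e. Let $(u_\varepsilon,v_\varepsilon,T_{e\varepsilon},q_{e\varepsilon})$ and $(u,v,T_e,q_e)$ be the solutions given by Theorems \ref{thm1} and \ref{thm2} for the same data. Then
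\begin{align*}
&\sup_{0\leq t\leq\T}\|(u_\varepsilon-u,v_\varepsilon-v,T_{e\varepsilon}-T_e,q_{e\varepsilon}-q_e)\|_2^2\\
&\qquad+\int_0^\T\Big(\|(u_\varepsilon-u,v_\varepsilon-v)\|_{H^1}^2+\frac{\|q_{e\varepsilon}^+\|_2^2}{\varepsilon}\Big)dt\leq C\varepsilon.
\end{align*}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{LT}. There, continuous dependence and the convergence rate are obtained under the further hypothesis $(\nabla T_{e,0},\nabla q_{e,0})\in L^m$, $m>2$, which we do not need. A common viscosity $\mu>0$ in both momentum equations is reduced to $\mu=1$ by the substitution $(x,t)\mapsto(\mu x,\mu t)$.
\end{remark}

\begin{remark}
The obstacle to an $H^1$ estimate is the term $\|\nabla u\|_\infty\|\nabla(T_e,q_e)\|_2^2$. In \cite{LT}, the norm of $\nabla u$ in $L^1(0,\T;L^\infty)$ is bounded first, through an $L^4$ estimate for all the unknowns, maximal $L^p$ regularity for the heat and Stokes equations, and a Gronwall lemma with several exponents. Uniqueness is then derived from an Osgood type lemma. Some of these tools reappear in the recent study \cite{CDS} of a related model.

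We use instead the fact that the forcing in \eqref{e1} is the divergence of a quadratic expression in $(u,v)$ alone. As a result, $\int\|\nabla u\|_\infty dt$ is controlled by the time integral of the squared Wiener norm of $(u,v)$. The basic energy controls this integral up to one logarithm, so the logarithm of the $H^1$ norm satisfies a linear Gronwall inequality. The same observation, applied to the difference of two solutions, gives a stability estimate with no logarithmic loss.
\end{remark}

\begin{remark}
The individual tools are known. Lemma \ref{lemBG} is the inequality of Brezis and Gallouet \cite{BG}. Lemma \ref{lemheat} is a variant of the Fourier estimate of Lei and Lin \cite{LL}. Integrating in time before summing over frequencies, and logarithmic bounds for $\int\|\nabla u\|_\infty dt$, are familiar from work on complex fluids; see \cite{CM,CFTZ,LMZ}. A Besov estimate of this kind is applied in \cite{Ye} to the dry model with stronger dissipation on $u$. The weighted energy and the sign of the precipitation term are exploited in \cite{FMP,MS,LT}, and our treatment of that term follows the theory of Yosida approximations \cite{Bmon}. The function $G$ in Proposition \ref{propLm} is the effective viscous flux (cf.~\cite{Hoff}), which was introduced for the dry model in \cite{LTdry}.
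\end{remark}

Section \ref{sec2} puts the two systems in a common form and proves three short lemmas. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. The appendix contains two routine linear facts, which are needed only for \eqref{Lm}.

\section{Preliminaries}\label{sec2}

Set $\sigma=\varepsilon/(1+\alpha)$, $U=(u,v)$ and $X=(U,Z)$, and let
$$
Z=\frac1{\sqrt{1+\alpha}}\bigg(\frac{T_e}{\sqrt{1-\bar Q}},\ \frac{q_e}{\sqrt{\alpha+\bar Q}}\bigg),\qquad
k=\frac{\big(\sqrt{1-\bar Q},\ -\sqrt{\alpha+\bar Q}\,\big)}{\sqrt{1+\alpha}}.
$$
Note that $|k|=1$. Define
$$
N(U)=(N_1,N_2)=\big((u\cdot\nabla)u+\nabla\cdot(v\otimes v),\ (u\cdot\nabla)v+(v\cdot\nabla)u\big).
$$
Let $\mathbb P$ be the Leray projection, $\Pi N=(\mathbb PN_1,N_2)$ and $\mathbf e=(0,1)$. Both systems can be written, with $\nabla\cdot u=0$ understood, as
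\begin{gather}
\partial_tU-\Delta U+\Pi N(U)=(0,\nabla(k\cdot Z)),\label{U}\\
\partial_tZ+u\cdot\nabla Z=k\,\nabla\cdot v-\lambda\mathbf e,\label{Z}\\
\lambda\geq0,\qquad Z_2-\sigma\lambda\leq0,\qquad\lambda(Z_2-\sigma\lambda)=0.\label{comp}
\end{gather}
Indeed, for $\sigma>0$, \eqref{comp} says that $\lambda=Z_2^+/\sigma$, which gives \eqref{e4}. For $\sigma=0$, it is \eqref{lim}, with $\lambda$ defined by the second component of \eqref{Z}. Since $H^2\subset L^\infty$,
\begin{equation}\label{prod}
\|N(U)\|_2+\|u\cdot\nabla Z\|_2\leq C\|U\|_\infty\|\nabla X\|_2\leq C\|U\|_{H^2}\|X\|_{H^1}.
\end{equation}
Hence, for a strong solution, $\lambda$ and all the other terms in \eqref{U}--\eqref{Z} belong to $L^2(\Omega_\T)$. Integration by parts gives, for $U\in H^2$, $Z\in H^1$ and $\nabla\cdot u=0$,
\begin{equation}\label{cancel}
\begin{gathered}
\int N(U)\cdot U\,dx=\int(u\cdot\nabla Z)\cdot Z\,dx=0,\\
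\int\big(\nabla(k\cdot Z)\cdot v+(k\cdot Z)\nabla\cdot v\big)dx=0.
\end{gathered}
\end{equation}

Precipitation is monotone, up to an error proportional to the change in $\sigma$.

\begin{lemma}\label{lemmon}
Let $0\leq\tilde\sigma\leq\sigma$. If the real numbers $(Z_2,\lambda,\sigma)$ and $(\tilde Z_2,\tilde\lambda,\tilde\sigma)$ both satisfy \eqref{comp}, then
$$
(\lambda-\tilde\lambda)(Z_2-\tilde Z_2)\geq-(\sigma-\tilde\sigma)\tilde\lambda^2.
$$
\end{lemma}

\begin{proof}
By \eqref{comp}, $(\lambda-\tilde\lambda)\big[(Z_2-\sigma\lambda)-(\tilde Z_2-\tilde\sigma\tilde\lambda)\big]\geq0$. So the left-hand side is at least
$$
(\lambda-\tilde\lambda)(\sigma\lambda-\tilde\sigma\tilde\lambda)=\tilde\sigma(\lambda-\tilde\lambda)^2+(\sigma-\tilde\sigma)\lambda(\lambda-\tilde\lambda),
$$
and $\lambda(\lambda-\tilde\lambda)\geq-\tilde\lambda^2$.
\end{proof}

We normalize the Fourier transform by $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$, and use the Wiener norm $\|f\|_A=\|\hat f\|_1$. It satisfies $\|f\|_\infty\leq\|f\|_A$ and $\|fg\|_A\leq\|f\|_A\|g\|_A$.

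\begin{lemma}\label{lemBG}
For $f\in H^2$ and $R>0$,
$$
\|f\|_A^2\leq\log(1+R)\|f\|_{H^1}^2+R^{-1}\|\Delta f\|_2^2.
$$
In particular, $\|f\|_A\leq C\|f\|_{H^2}$.
\end{lemma}

\begin{proof}
Split $\int|\hat f|d\xi$ at $|\xi|^2=R$, and apply the Cauchy--Schwarz inequality to each part, using
$$
\int_{|\xi|^2\leq R}\frac{d\xi}{1+|\xi|^2}=\pi\log(1+R),\qquad\int_{|\xi|^2>R}\frac{d\xi}{|\xi|^4}=\frac\pi R,
$$
and $\|\hat f\|_2=\|f\|_2/(2\pi)$.
\end{proof}

The next lemma is the basis of both main estimates.

\begin{lemma}\label{lemheat}
Let $w\in C([0,\T];L^2)$ solve $\partial_tw-\Delta w=\mathcal Mf$, where $f\in L^1(0,\T;L^2)$ and $\mathcal M$ is a Fourier multiplier in $x$ whose symbol has norm at most one. Then, for $0\leq t\leq\T$ and an absolute constant $C$,
\begin{equation}\label{heat0}
\int_0^t\|w\|_\infty ds\leq C(1+\T)\Big(\|w(0)\|_2+\int_0^t\|f\|_{4/3}\,ds\Big).
\end{equation}
If $f=\nabla\cdot F$, then also
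\begin{equation}\label{heat1}
\int_0^t\|\nabla w\|_\infty ds\leq C(1+\T)\Big(\|\nabla w(0)\|_2+\int_0^t\|F\|_A\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^\T e^{-s|\xi|^2}ds\leq\min\{\T,|\xi|^{-2}\}\leq(1+\T)/(1+|\xi|^2)$. Duhamel's formula and Fubini's theorem therefore give, for a.e.~$\xi$,
$$
\int_0^t|\hat w(\xi,s)|\,ds\leq\frac{1+\T}{1+|\xi|^2}\Big(|\hat w(\xi,0)|+\int_0^t|\hat f(\xi,s)|\,ds\Big).
$$
The function $(1+|\xi|^2)^{-1}$ lies in $L^2\cap L^{4/3}$. Integrating in $\xi$, and using the H\"older inequality and the Hausdorff--Young inequality $\|\hat f\|_4\leq C\|f\|_{4/3}$, we obtain \eqref{heat0}. For \eqref{heat1}, multiply by $|\xi|$ before integrating, and use $|\xi||\hat f|\leq|\xi|^2|\hat F|$.
\end{proof}

Since $N_1=\nabla\cdot(u\otimes u+v\otimes v)$, estimate \eqref{heat1} shows that every strong solution satisfies
\begin{equation}\label{lip}
\int_0^t\|\nabla u\|_\infty ds\leq C(1+\T)\Big(\|\nabla u(0)\|_2+\int_0^t\|U\|_A^2\,ds\Big),\qquad0\leq t\leq\T.
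\end{equation}

\section{Global existence and uniqueness for positive $\varepsilon$}\label{sec3}

Let $\sigma>0$, and let $X_0$ correspond to data satisfying \eqref{data}. Denote by $J_n$ the orthogonal projection of $L^2$ onto the functions with Fourier transform supported in $\{|\xi|\leq n\}$. We consider the Friedrichs approximation
\begin{equation}\label{app}
\left\{
\begin{array}{l}
\partial_tU-\Delta U+J_n\Pi N(U)=(0,\nabla(k\cdot Z)),\\
\partial_tZ+J_n(u\cdot\nabla Z)=k\,\nabla\cdot v-\sigma^{-1}(J_nZ_2^+)\mathbf e,\qquad X(0)=J_nX_0.
\end{array}
\right.
\end{equation}
On the Hilbert space $\{X\in L^2: J_nX=X,\ \nabla\cdot u=0\}$ all the $H^s$ norms, $s\geq0$, are equivalent. Thus \eqref{app} is an ordinary differential equation in this space, with a vector field that is Lipschitz on bounded sets, and the computations in the next proof are justified.

\begin{proposition}\label{propH1}
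The solution of \eqref{app} is global, and
\begin{equation}\label{H1}
\sup_{0\leq t\leq\T}\|X\|_{H^1}^2+\int_0^\T\big(\|U\|_{H^2}^2+\sigma^{-1}\|Z_2^+\|_{H^1}^2\big)dt\leq C,
\end{equation}
where $C$ depends only on $\T$ and on an upper bound for $\|X_0\|_{H^1}$.
\end{proposition}

\begin{proof}
Testing \eqref{app} with $X$ and using \eqref{cancel}, we get
$$
\frac12\frac d{dt}\|X\|_2^2+\|\nabla U\|_2^2+\sigma^{-1}\|Z_2^+\|_2^2=0.
$$
Hence the solution is global, and
\begin{equation}\label{energy}
\int_0^\T\|U\|_{H^1}^2\,dt\leq(1+\T)\|X_0\|_2^2.
\end{equation}

Now test with $X-\Delta X$, and put
$$
Y=e+\|X\|_{H^1}^2,\qquad D=\|\nabla U\|_2^2+\|\Delta U\|_2^2+\sigma^{-1}\|Z_2^+\|_{H^1}^2.
$$
The terms containing $k$ cancel again, and $\nabla Z_2^+\cdot\nabla Z_2=|\nabla Z_2^+|^2$. By \eqref{cancel} and \eqref{prod},
\begin{align*}
\frac12Y'+D&=\int N(U)\cdot\Delta U\,dx-\sum_{i=1}^2\int(\partial_iu\cdot\nabla Z)\cdot\partial_iZ\,dx\\
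&\leq\frac12D+C\big(\|U\|_A^2+\|\nabla u\|_\infty\big)Y.
\end{align*}
Inequality \eqref{lip} holds for \eqref{app} as well, by Lemma \ref{lemheat} with $\mathcal M=-J_n\mathbb P$. Dividing by $Y$ and integrating in time, we find, for $t\leq\T$,
$$
\log Y(t)+\int_0^t\frac DY\,ds\leq C+C_1\int_0^t\|U\|_A^2\,ds,
$$
with $C_1=C_1(\T)>0$. At each time, apply Lemma \ref{lemBG} with $R=2C_1Y$. Since $Y\geq e$, this gives
$$
C_1\|U\|_A^2\leq C\|U\|_{H^1}^2\log Y+\frac D{2Y}.
$$
Consequently
$$
\log Y(t)+\frac12\int_0^t\frac DY\,ds\leq C+C\int_0^t\|U\|_{H^1}^2\log Y\,ds.
$$
By \eqref{energy} and Gronwall's inequality, the left-hand side is bounded on $[0,\T]$. Therefore $Y\leq C$ and $\int_0^\T D\,dt\leq C$, which is \eqref{H1}.
\end{proof}

The remaining propositions concern strong solutions of \eqref{U}--\eqref{comp}. The first is the stability estimate, and it allows the value $\sigma=0$.

\begin{proposition}\label{propstab}
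Let $(X,\lambda)$ and $(\tilde X,\tilde\lambda)$ be strong solutions on $\Omega_\T$ with parameters $\sigma\geq\tilde\sigma\geq0$. Suppose that $\|X\|_{H^1},\|\tilde X\|_{H^1}\leq K$ on $[0,\T]$. Then $\delta X=X-\tilde X$ satisfies
$$
\sup_{0\leq t\leq\T}\|\delta X\|_2^2+\int_0^\T\|\delta U\|_{H^1}^2dt\leq C\Big(\|\delta X(0)\|_2^2+(\sigma-\tilde\sigma)\int_0^\T\|\tilde\lambda\|_2^2\,dt\Big),
$$
where $C$ depends only on $K$ and $\T$.
\end{proposition}

\begin{proof}
Until the last sentence of the proof, constants depend only on $K$. Let $\delta N=N(U)-N(\tilde U)$. By H\"older's inequality and $H^1\subset L^4$,
\begin{equation}\label{dN}
\|\delta N\|_{4/3}\leq C\|(U,\tilde U)\|_4\|\nabla\delta U\|_2+C\|\nabla(U,\tilde U)\|_2\|\delta U\|_4\leq C\|\delta U\|_{H^1}.
\end{equation}
Subtract the two systems and test with $\delta X$. Using \eqref{cancel}, then \eqref{dN}, Ladyzhenskaya's inequality $\|f\|_4^2\leq C\|f\|_2\|\nabla f\|_2$ and Lemma \ref{lemmon}, we obtain
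\begin{align}
\frac12\frac d{dt}\|\delta X\|_2^2&+\|\nabla\delta U\|_2^2=-\int\big(\delta N\cdot\delta U+(\delta u\cdot\nabla\tilde Z)\cdot\delta Z+\delta\lambda\,\delta Z_2\big)dx\nonumber\\
&\leq C\|\delta U\|_{H^1}^{3/2}\|\delta U\|_2^{1/2}+K\|\delta u\|_\infty\|\delta Z\|_2+(\sigma-\tilde\sigma)\|\tilde\lambda\|_2^2.\label{diff}
\end{align}

For an interval $I=[t_0,t_0+\tau]\subset[0,\T]$ with $\tau\leq1$, set $d=\|\delta X(t_0)\|_2$ and
$$
M^2=\sup_I\|\delta X\|_2^2+\int_I\|\delta U\|_{H^1}^2dt,\qquad S=(\sigma-\tilde\sigma)\int_I\|\tilde\lambda\|_2^2\,dt.
$$
Since $\partial_t\delta u-\Delta\delta u=-\mathbb P\,\delta N_1$, estimates \eqref{heat0} and \eqref{dN} give
$$
\int_I\|\delta u\|_\infty dt\leq C(d+\tau^{1/2}M).
$$
By H\"older's inequality in time,
$$
\int_I\|\delta U\|_{H^1}^{3/2}\|\delta U\|_2^{1/2}dt\leq\tau^{1/4}M^2,\qquad\int_I\|\delta U\|_2^2\,dt\leq\tau M^2.
$$
Integration of \eqref{diff} therefore yields
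$$
M^2\leq C\big(d^2+dM+\tau^{1/4}M^2+S\big).
$$
If $\tau$ is at most a sufficiently small $\tau_0=\tau_0(K)$, it follows that $M^2\leq C(d^2+S)$. Applying this on $\lceil\T/\tau_0\rceil$ consecutive intervals proves the proposition.
\end{proof}

Next we bound the precipitation uniformly in $\sigma$.

\begin{proposition}\label{proplam}
Let $(X,\lambda)$ be a strong solution with $\sigma>0$ and $\|X\|_{H^1}\leq K$ on $[0,\T]$. Then
$$
\|\lambda(t)\|_2\leq\sigma^{-1}e^{-t/(2\sigma)}\|Z_2^+(0)\|_2+K,\qquad0\leq t\leq\T.
$$
In particular, $\int_0^\T\|\lambda\|_2\,dt\leq(2+\T)K$. If $Z_2(0)\leq0$, then $\|\lambda(t)\|_2\leq K$.
\end{proposition}

\begin{proof}
Let $y=\|Z_2^+\|_2=\sigma\|\lambda\|_2$. Testing the second component of \eqref{Z} with $Z_2^+$ gives
$$
\frac12(y^2)'+\frac{y^2}\sigma\leq\|\nabla\cdot v\|_2\,y\leq Ky\leq\frac{y^2}{2\sigma}+\frac{\sigma K^2}2.
$$
Hence $y(t)^2\leq e^{-t/\sigma}y(0)^2+\sigma^2K^2$.
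\end{proof}

The last proposition is used only to prove \eqref{Lm}.

\begin{proposition}\label{propLm}
Let $m\in(2,\infty)$, and let $(X,\lambda)$ be a strong solution with $\sigma\geq0$, $\nabla Z(0)\in L^m$ and
$$
\sup_{0\leq t\leq\T}\|X\|_{H^1}+\int_0^\T\big(\|U\|_{H^2}^2+\|\lambda\|_2\big)dt\leq K.
$$
Then $\sup_{0\leq t\leq\T}\|\nabla Z\|_m\leq C(1+\|\nabla Z(0)\|_m)$, where $C$ depends only on $K$, $\T$ and $m$.
\end{proposition}

\begin{proof}
Let $G=\nabla\cdot v+k\cdot Z\in C([0,\T];L^2)$. Taking the divergence of the equation for $v$, we get
$$
\partial_tG-\Delta G=k\cdot\partial_tZ-\nabla\cdot N_2.
$$
The right-hand side is bounded in $L^1(0,\T;L^2)$, by \eqref{Z}, \eqref{prod} and
$$
\|\nabla\cdot N_2\|_2\leq C\big(\|U\|_\infty\|\nabla^2U\|_2+\|\nabla U\|_4^2\big)\leq C\|U\|_{H^2}^2.
$$
Lemma \ref{lemA1} gives $\int_0^\T\|\nabla G\|_m\,dt\leq C$.

By \eqref{lip}, $\int_0^\T\|\nabla u\|_\infty dt\leq C$, so Lemma \ref{lemA2} applies with $L\leq C$. In the notation of that lemma, \eqref{Z} becomes
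$$
\partial_tZ^\sharp+(k\cdot Z^\sharp)k+\lambda^\sharp\mathbf e=G^\sharp k.
$$
Fix $h\in\R^2$ and write $\delta_hf=f^\sharp(\cdot+h,t)-f^\sharp(\cdot,t)$. Take this difference in the equation and multiply by $\delta_hZ$. The two undifferentiated terms on the left contribute $(k\cdot\delta_hZ)^2+\delta_h\lambda\,\delta_hZ_2$, which is nonnegative a.e.~by Lemma \ref{lemmon} with $\tilde\sigma=\sigma$. Thus $\frac12\partial_t|\delta_hZ|^2\leq|\delta_hG||\delta_hZ|$, and
$$
|\delta_hZ(t)|\leq|\delta_hZ(0)|+\int_0^t|\delta_hG|\,ds\qquad\text{a.e.~in }\R^2.
$$
Taking $L^m$ norms, we obtain
$$
\|\delta_hZ(t)\|_m\leq|h|\Big(\|\nabla Z(0)\|_m+L\int_0^\T\|\nabla G\|_m\,ds\Big).
$$
If $f\in L^m$ and $\|f(\cdot+h)-f\|_m\leq B|h|$ for all $h$, then $\|\partial_if\|_m\leq B$ \cite[Proposition 9.3]{Bbook}. Since $Z(t)\in H^1\subset L^m$, this bounds $\|\nabla Z^\sharp(t)\|_m$, and Lemma \ref{lemA2} then bounds $\|\nabla Z(t)\|_m$.
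\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $X^n$ solve \eqref{app}. By \eqref{H1}, \eqref{prod} and the equations, $\partial_tU^n$ and $\partial_tZ_1^n$ are bounded in $L^2(\Omega_\T)$ by $C$, and $\partial_tZ_2^n$ is bounded there by $C(1+\sigma^{-1})$. So $X^n$ is bounded in $H^1(\Omega_\T)$. By Rellich's theorem and a diagonal argument, a subsequence converges to some $X$, weakly in $H^1(\Omega_\T)$ and strongly in $L^2$ of bounded subsets of $\Omega_\T$, for every $\T$.

Each quadratic term in \eqref{app} is the product of a component of $U^n$ and a first derivative of $X^n$, and is bounded in $L^2(\Omega_\T)$. These terms, as well as $(Z_2^n)^+$, therefore converge weakly in $L^2(\Omega_\T)$ to the corresponding expressions in $X$. Since $J_n$ is self-adjoint and tends strongly to the identity, $X$ solves \eqref{U}--\eqref{Z} with $\lambda=Z_2^+/\sigma$. Also $X^n(t)\rightharpoonup X(t)$ in $L^2$ for every $t$, so $X(0)=X_0$. The bound \eqref{H1} and the bounds on the time derivatives pass to $X$ by weak lower semicontinuity. Finally,
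$$
U\in L^2(0,\T;H^2)\cap H^1(0,\T;L^2)\subset C([0,\T];H^1).
$$
Hence $X$ is a global strong solution, and \eqref{lip} supplies the bound on $\int_0^\T\|\nabla u\|_\infty dt$. Proposition \ref{propstab} with $\tilde\sigma=\sigma$ gives uniqueness and \eqref{dep}. This proves (i) and (iv).

If $q_{e,0}\leq0$, then $\|\lambda\|_2\leq C$ by Proposition \ref{proplam}. It follows that $\sigma^{-1}\|Z_2^+\|_2^2\leq\|\lambda\|_2\|Z_2\|_2\leq C$ and, by \eqref{Z} and \eqref{prod}, that $\|\partial_tZ_2\|_{L^2(\Omega_\T)}\leq C$. This proves (ii). Part (iii) follows from (i) and Propositions \ref{proplam} and \ref{propLm}.
\end{proof}

\section{Global existence and uniqueness for the limiting system}\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
For $\sigma>0$, let $(X^\sigma,\lambda^\sigma)$ be the solution given by Theorem \ref{thm1}. Since $q_{e,0}\leq0$, Proposition \ref{proplam} gives
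\begin{equation}\label{lamb}
\sup_{0\leq t\leq\T}\|\lambda^\sigma\|_2\leq C.
\end{equation}
By Proposition \ref{propstab},
$$
\sup_{0\leq t\leq\T}\|X^\sigma-X^{\tilde\sigma}\|_2^2\leq C|\sigma-\tilde\sigma|.
$$
So, as $\sigma\to0^+$, $X^\sigma$ converges in $C([0,\T];L^2)$, for every $\T$, to some $X$ with $X(0)=X_0$. By Theorem \ref{thm1} (i) and (ii), the convergence is also weak in $H^1(\Omega_\T)$, and $X$ inherits the bounds on $X^\sigma$ in $L^\infty(0,\T;H^1)$, on $U^\sigma$ in $L^2(0,\T;H^2)$, and on $\partial_tX^\sigma$ in $L^2(\Omega_\T)$. Along a subsequence, $\lambda^\sigma\rightharpoonup\lambda\geq0$ in $L^2(\Omega_\T)$ for every $\T$. Equations \eqref{U}--\eqref{Z} pass to the limit as in the previous proof.

It remains to check \eqref{comp}. By \eqref{lamb}, the nonpositive functions $Z_2^\sigma-\sigma\lambda^\sigma$ converge to $Z_2$ strongly in $L^2(\Omega_\T)$. Hence $Z_2\leq0$ and
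$$
\int_{\Omega_\T}\lambda Z_2\,dxdt=\lim_{\sigma\to0^+}\int_{\Omega_\T}\lambda^\sigma(Z_2^\sigma-\sigma\lambda^\sigma)\,dxdt=0.
$$
As $\lambda Z_2\leq0$, we conclude that $\lambda Z_2=0$ a.e. Thus $X$ is a global strong solution with $\sigma=0$, and $\|\lambda\|_{L^2(\Omega_\T)}\leq C$.

The bound on $\int_0^\T\|\nabla u\|_\infty dt$ follows from \eqref{lip}. Proposition \ref{propstab} with $\sigma=\tilde\sigma=0$ gives uniqueness and \eqref{dep}, and Proposition \ref{propLm} gives \eqref{Lm}.
\end{proof}

\section{Convergence in the relaxation limit}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Apply Proposition \ref{propstab} to $X^\sigma$ and the limiting solution $X$, that is, with $\tilde\sigma=0$. The initial data agree, so
$$
\sup_{0\leq t\leq\T}\|X^\sigma-X\|_2^2+\int_0^\T\|U^\sigma-U\|_{H^1}^2\,dt\leq C\sigma\|\lambda\|_{L^2(\Omega_\T)}^2\leq C\sigma.
$$
Moreover, $\sigma^{-1}\|(Z_2^\sigma)^+\|_2^2=\sigma\|\lambda^\sigma\|_2^2\leq C\sigma$ by \eqref{lamb}. Since $\sigma=\varepsilon/(1+\alpha)$, and $Z_1,Z_2$ are fixed positive multiples of $T_e,q_e$, the theorem follows.
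\end{proof}

\section{Appendix}

We prove here the two standard facts used in Proposition \ref{propLm}. In both, $m\in(2,\infty)$.

\begin{lemma}\label{lemA1}
If $w\in C([0,\T];L^2)$ solves $\partial_tw-\Delta w=f$ with $f\in L^1(0,\T;L^2)$, then
$$
\int_0^\T\|\nabla w\|_m\,dt\leq C(m)\,\T^{1/m}\Big(\|w(0)\|_2+\int_0^\T\|f\|_2\,dt\Big).
$$
\end{lemma}

\begin{proof}
Young's convolution inequality for the heat kernel gives $\|\nabla e^{t\Delta}g\|_m\leq Ct^{1/m-1}\|g\|_2$. Insert this in Duhamel's formula and integrate in time.
\end{proof}

\begin{lemma}\label{lemA2}
Let $u\in L^2(0,\T;L^\infty)$ be divergence free, and suppose that $L=\exp\int_0^\T\|\nabla u\|_\infty dt$ is finite. Let $\Phi_t$ be the flow of $u$, and set $f^\sharp(y,t)=f(\Phi_t(y),t)$.

(i) The map $f\mapsto f^\sharp$ preserves $L^p$ norms and a.e.~inequalities. Moreover, $f(t)\in W^{1,m}$ if and only if $f^\sharp(t)\in W^{1,m}$, and then
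$$
L^{-1}\|\nabla f(t)\|_m\leq\|\nabla f^\sharp(t)\|_m\leq L\|\nabla f(t)\|_m.
$$

(ii) If $f\in H^1(\Omega_\T)$, then, for every $t\in[0,\T]$,
$$
f^\sharp(t)=f(0)+\int_0^t(\partial_tf+u\cdot\nabla f)^\sharp\,ds\qquad\text{in }L^2.
$$
\end{lemma}

\begin{proof}
By the Cauchy--Lipschitz and Liouville theorems, $\Phi_t$ is a measure preserving homeomorphism, and both $\Phi_t$ and $\Phi_t^{-1}$ are $L$-Lipschitz. Part (i) follows from the chain rule for smooth functions and from density. Part (ii) holds for $f\in C_c^\infty(\R^2\times[0,\T])$, because $t\mapsto\Phi_t(y)$ is absolutely continuous. Such functions are dense in $H^1(\Omega_\T)$. Convergence in $H^1(\Omega_\T)$ implies convergence of $f$ in $C([0,\T];L^2)$ and of $\partial_tf+u\cdot\nabla f$ in $L^1(0,\T;L^2)$, so the identity extends by (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bmon} Brezis, H.: \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

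\bibitem{Bbook} Brezis, H.: \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{BG} Brezis, H.; Gallouet, T.: \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal., \textbf{4} (1980), 677--681.

\bibitem{CT} Cao, C.; Titi, E.~S.: \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math., \textbf{166} (2007), 245--267.

\bibitem{CM} Chemin, J.-Y.; Masmoudi, N.: \emph{About lifespan of regular solutions of equations related to viscoelastic fluids}, SIAM J. Math. Anal., \textbf{33} (2001), 84--112.

\bibitem{CDS} Cianfarani Carnevale, G.; Donatelli, D.; Spirito, S.: \emph{Global existence and uniqueness of strong solutions for a phase transition model in atmospheric dynamics}, arXiv:2605.11754.

\bibitem{CFTZ} Constantin, P.; Fefferman, C.; Titi, E.~S.; Zarnescu, A.: \emph{Regularity of coupled two-dimensional nonlinear Fokker--Planck and Navier--Stokes systems}, Comm. Math. Phys., \textbf{270} (2007), 789--811.

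\bibitem{FMP} Frierson, D.~M.~W.; Majda, A.~J.; Pauluis, O.~M.: \emph{Large scale dynamics of precipitation fronts in the tropical atmosphere: a novel relaxation limit}, Commun. Math. Sci., \textbf{2} (2004), 591--626.

\bibitem{Hoff} Hoff, D.: \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations, \textbf{120} (1995), 215--254.

\bibitem{LL} Lei, Z.; Lin, F.-H.: \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math., \textbf{64} (2011), 1297--1304.

\bibitem{LMZ} Lei, Z.; Masmoudi, N.; Zhou, Y.: \emph{Remarks on the blowup criteria for Oldroyd models}, J. Differential Equations, \textbf{248} (2010), 328--341.

\bibitem{LT} Li, J.; Titi, E.~S.: \emph{A tropical atmosphere model with moisture: global well-posedness and relaxation limit}, Nonlinearity, \textbf{29} (2016), 2674--2714; arXiv:1507.05231.

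\bibitem{LTdry} Li, J.; Titi, E.~S.: \emph{Global well-posedness of strong solutions to a tropical climate model}, Discrete Contin. Dyn. Syst., \textbf{36} (2016), 4495--4516; arXiv:1504.05285.

\bibitem{LTsurvey} Li, J.; Titi, E.~S.: \emph{Recent advances concerning certain class of geophysical flows}, arXiv:1604.01695.

\bibitem{LTW} Lions, J.-L.; Temam, R.; Wang, S.: \emph{New formulations of the primitive equations of atmosphere and applications}, Nonlinearity, \textbf{5} (1992), 237--288.

\bibitem{MS} Majda, A.~J.; Souganidis, P.~E.: \emph{Existence and uniqueness of weak solutions for precipitation fronts: a novel hyperbolic free boundary problem in several space variables}, Comm. Pure Appl. Math., \textbf{63} (2010), 1351--1361.

\bibitem{Ye} Ye, Z.: \emph{Global regularity of 2D tropical climate model with zero thermal diffusion}, arXiv:1905.05338.

\end{thebibliography}

\end{document}
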